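\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\Tr{\mathrm{Tr}\,}
\def\tr{\mathrm{tr}\,}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cS{\mathcal{S}}
\def\cK{\mathcal{K}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\m{\mathfrak{m}}
\def\im{\mathrm{Im}\,}
\def\dist{\mathrm{dist}}
\def\diag{\mathrm{diag}}
\def\Var{\mathrm{Var}\,}
\def\pf{\noindent\textbf{Proof.} }
\def\eop{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{On the distance between the spectrum of large past--future autocovariance matrices and its deterministic support.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We study the squared singular values of the sample autocovariance matrix between $L$ past and $L$ future values of an $M$-dimensional white noise, for a sample size $N$ proportional to $ML$. For fixed $L$ and complex Gaussian noise, Loubaton and Tieplova proved that they eventually lie in any neighbourhood of a deterministic set. We let $L$ grow at any rate. For complex Gaussian noise, the excess over a regular edge is at most of order $N^{-2/3}+M^{-1}\log(1+L^2/M)$. When $L^2/M\to\infty$, the largest singular value exceeds a regular upper edge by exactly the order $M^{-1}\log(L^2/M)$. For i.i.d.\ entries with finite variance, we give a necessary and sufficient condition for the absence of outliers.

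\section{Introduction.}
\subsection{The problem and the results.}
We consider integers $M=M(N)$, $L=L(N)$ and $M\times M$ Hermitian matrices $R=R_N$ such that
\begin{equation}\label{regime}
M\to\infty,\qquad c_N=\frac{ML}{N}\to c_*\in(0,\infty),\qquad aI\le R\le bI,
\end{equation}
for fixed $a,b>0$. Let $\xi$ be a real or complex random variable with $\E\xi=0$ and $\E|\xi|^2=1$. Put $y_n=R^{1/2}\xi_n$, where the components $\xi_{mn}$ of the vectors $\xi_n$ are independent copies of $\xi$. Let $W$ be the $2ML\times N$ block Hankel matrix with blocks $y_{i+j-1}/\sqrt N$, $i\le 2L$, $j\le N$. Its upper and lower halves are denoted $W_p$ and $W_f$. We study the eigenvalues $\hat\lambda_1\ge\dots\ge\hat\lambda_{ML}$ of
$$\Sigma=W_fW_p^*W_pW_f^*.$$
We speak of the \emph{standard case} when $\xi$ is a circular complex Gaussian variable.

Write $\tr=\frac1M\Tr$. Loubaton and Tieplova \cite{LT} introduced the Stieltjes transforms solving
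\begin{equation}\label{canon}
t(z)=\tr RT(z),\qquad T(z)=-\Big(zI+\frac{zc_Nt(z)}{1-zc_N^2t(z)^2}R\Big)^{-1},
\end{equation}
and the probability measure $\nu$ with Stieltjes transform $\tr T$. Let $\cS$ be its support, $x_+=\max\cS$, and
$$d_N=\max_k\dist(\hat\lambda_k,\cS).$$
The main theorem of \cite{LT} states that $d_N\to0$ almost surely, in the standard case and for fixed $L$. We remove both restrictions, and we determine how far the eigenvalues go outside $\cS$.

The support is described in \cite{LT} by means of the functions
$$\psi(w)=c_N\tr R(w-R)^{-1},\qquad \phi(w)=w^2\psi(w)(1+\psi(w)),\qquad w(z)=zc_Nt(z)-\frac1{c_Nt(z)}.$$
An end point $x_0=x_{0,N}$ of $\cS$ is called \emph{regular} if $x_0$, $|\phi''(w(x_0))|$ and the distance from $w(x_0)$ to the spectrum of $R$ stay bounded away from $0$. This is the analogue of the usual condition for sample covariance matrices \cite{EK,KY}. For example, $x_+$ is regular when $R$ is a multiple of $I$. Below, $c,C,d$ are positive constants independent of $N$.

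\begin{theorem}\label{th1}
In the standard case, let $x_0$ be a regular right end point of an interval of $\cS$. For $0\le\delta\le d$,
$$\E\,\#\{k:\ x_0+\delta\le\hat\lambda_k\le x_0+d\}\le C\Big(1+\frac L{\sqrt M}\Big)\exp\big(-c\,\delta\min(M,N^{2/3})\big).$$
The symmetric statement holds at a regular left end point.
\end{theorem}

The eigenvalues in $[x_0,x_0+d]$ are therefore within $O_P\big(N^{-2/3}+M^{-1}\log(1+L^2/M)\big)$ of $x_0$. This is the Tracy--Widom scale as long as $L=O(\sqrt M)$. Our main result shows that at the upper edge the bound is attained in the whole remaining range.

\begin{theorem}\label{th2}
In the standard case, assume that $x_+$ is regular and that $L^2/M\to\infty$. Then, with probability tending to one,
$$c\,\frac{\log(L^2/M)}M\le\|W_fW_p^*\|-\sqrt{x_+}\le C\,\frac{\log(L^2/M)}M .$$
\end{theorem}

The last result needs neither regularity nor Gaussianity.

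\begin{theorem}\label{th3}
Assume that $L(N)$ is nondecreasing. Then $d_N\to0$ in probability if and only if
\begin{equation}\label{iff}
\frac M{\log N}\to\infty\qquad\text{and}\qquad MN\,\P(|\xi|>\sqrt N)\to0 .
\end{equation}
If $M/\log N\to\infty$ and $\E|\xi|^7<\infty$, then $d_N\to0$ almost surely, whether or not $L(N)$ is monotone.
\end{theorem}

The last sentence contains the theorem of \cite{LT}. If $M\asymp N^\beta$ with $0<\beta\le1$, the tail condition reads $s^{2+2\beta}\P(|\xi|>s)\to0$. We do not identify the best constants in Theorem \ref{th2}, and we prove Theorems \ref{th1} and \ref{th2} only in the standard case.

\subsection{Motivation.}
The order of a state space model observed in white noise is commonly estimated by counting the singular values of the past--future autocovariance matrix above a threshold; see \cite{TL} for the high-dimensional regime with fixed $L$. Since the order is unknown, one would like to take $L$ large. Our results give the margin above $\sqrt{x_+}$ that the threshold must then leave for the noise. A margin of order $N^{-2/3}$ produces false detections as soon as $L\gg\sqrt M$.

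\subsection{On the literature.}
For $L=1$ and $R=I$, the limit distribution was found in \cite{LPY}, and the convergence of $\hat\lambda_1$ under a fourth moment condition in \cite{WY}. Growing $L$ was considered by Loubaton \cite{Lo}, who confined the singular values of the Gaussian Hankel matrix $W$ itself for $L=O(N^\alpha)$, $\alpha<2/3$.

General concentration inequalities also apply, with a covariance parameter $v^2\asymp1/M$. After linearization, those of Bandeira, Boedihardjo and van Handel \cite{BBH} give an error $M^{-1/4}\log^{3/4}N$, and \cite{BH} extends them to non Gaussian entries. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BK} recently improved the estimate of the norm. For $\|W\|$ their error is $(\log N/M)^{1/3}$, which already tends to zero when $M\gg\log N$. These are upper bounds on the error. Theorem \ref{th2} shows that at a regular upper edge the true power of $1/M$ is $1$.

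The closest results in spirit concern band matrices. Sodin \cite{So} found there a transition out of the Tracy--Widom regime, with an upper bound on the tail, and Liu and Zou \cite{LZ} treated power law profiles. We borrow from \cite{FS,So} the idea of ordering the moments by diagrams. The reduction of maps to schemes is classical \cite{CMS}. Section \ref{sec:fock} adapts the creation and annihilation operators of \cite{BK} to non Gaussian entries and to the inner gaps of $\cS$.

\subsection{Overview of the paper.}
Section \ref{sec:not} collects properties of (\ref{canon}). In section \ref{sec:maps} we expand the moments of $\Sigma$ over maps, on which the Hankel structure appears as an integer flow. In section \ref{sec:eval} we bound each term from above and from below, and prove a positivity property. Section \ref{sec:up} gives the upper bounds. In section \ref{sec:low}, positivity allows us to build a polynomial whose trace is too large for the spectrum to remain near $\cS$. Theorem \ref{th3} is proved in section \ref{sec:ng}.

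\section{Notations and useful results.}\label{sec:not}
As in \cite{LT}, a nice constant is a positive constant independent of the dimensions. The letters $c,C$ denote nice constants that may change from line to line, and $N$ is always large enough. We write $\lambda_1=\|R\|$ and $\cK=L/\sqrt M$.

The following facts from \cite[Sections 7 and 8]{LT} involve only the pair $(c_N,R)$, so they hold for every $L$.
\begin{itemize}
\item $T$ is the Stieltjes transform of a positive matrix measure of mass $I$ carried by $\cS\subset[0,\infty)$, and $0\in\cS$. We call $\mu$ the measure associated with $t$.
\item $w(z)$ extends continuously from $\mathbb C^+$ to $(0,\infty)$. One has $\phi(w(z))=z$ and $T=-z^{-1}w(w-R)^{-1}$. At an end point $x_0>0$, $w(x_0)$ is a real zero of $\phi'$.
\item $x_+=\phi(w_+)$, where $w_+$ is the unique minimizer of $\phi$ on $(\lambda_1,\infty)$, and $w$ maps $[x_+,\infty)$ onto $[w_+,\infty)$.
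\end{itemize}
Put $\zeta=w_+/w$. The series of $\psi$ in $\zeta$ has nonnegative coefficients and $\phi'(w_+)=0$. Hence, for $|w|>\lambda_1$,
\begin{equation}\label{pgf}
\frac{\phi(w)}{x_+}=\sum_{j\ge-1}\pi_j\zeta^j,\qquad \pi_j\ge0,\quad\sum\pi_j=1,\quad\sum j\pi_j=0 .
\end{equation}
Since $w_+\ge a$ and $c_Na\,w_+\le\pi_{-1}x_+\le x_+\le\phi(2b)$, the numbers $w_+,x_+,\pi_{-1}$ lie between two nice constants. Also $\phi''(w_+)=x_+w_+^{-2}\sum j^2\pi_j\ge c$. Thus $x_+$ is regular exactly when $w_+-\lambda_1\ge c$. In that case $x(\kappa):=\phi(w_+e^\kappa)$ satisfies $x(\kappa)-x_+\asymp\kappa^2$ for $0<\kappa\le1$.

Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, indexed by $\{p,f\}$. For $z\notin\cS$ and a local choice of $\sqrt z$, put $A=-\sqrt z\,RT$. Then (\ref{canon}) becomes
\begin{equation}\label{dyson}
A=R(\sqrt z-\Gamma_{pp}R)^{-1},\qquad \Gamma=(J-\alpha I)^{-1}=\frac{J+\alpha I}{1-\alpha^2},\qquad\alpha=c_N\tr A .
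\end{equation}
We define
$$\rho(z)=c_N\tr(AA^*)\,\big(|\Gamma_{pp}|^2+|\Gamma_{pf}|^2\big).$$

\begin{lemma}\label{stab}
(a) Fix $K,\delta>0$. If $|z|\le K$ and $\dist(z,\cS)\ge\delta$, then $A,\Gamma,A',\Gamma'$ are bounded and $\rho\le1-c$.

(b) Let $x_0$ be a regular right end point. For some nice $d$, the set $\cS$ does not meet $(x_0,x_0+4d]$, and $\nu$ has a density at most $C\sqrt{x_0-x}$ on $[x_0-4d,x_0]$. Moreover, if $|z-x_0|\le4d$ and $s=\sqrt{z-x_0}$ has positive real part, then
$$\|A\|+\|\Gamma\|\le C,\qquad\|A'\|+\|\Gamma'\|\le C/|s|,\qquad\rho\le1-c\,\mathrm{Re}\,s .$$
The symmetric statement holds at a left end point.
\end{lemma}
\pf Equation (\ref{dyson}) gives
\begin{equation}\label{al}
\alpha^2/(1-\alpha^2)=-c_N(1+z\,\tr T).
\end{equation}
So $A$ and $\Gamma$ are bounded wherever $z$ and $T$ are. Let $I_k=\int\lambda^k|\lambda-z|^{-2}d\mu$, so that $I_0=\im t/\im z$ and $I_1=\im(zt)/\im z$. Put $v=c_N\tr(RTT^*R)/|1-\alpha^2|^2$ and $u=|z||\alpha|^2v$. Taking imaginary parts in (\ref{canon}), as in \cite[Section 7.1]{LT}, yields
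$$I_0=uI_0+vI_1+\tr RTT^*,\qquad I_1=|z|^2vI_0+uI_1 .$$
Since $\rho=u+|z|v$, we obtain
$$(1-\rho)(|z|I_0+I_1)=|z|\,\tr RTT^*.$$
This extends to real $z\notin\cS$ by continuity. The right side is at least $c\max(|\alpha|^2,|z\,\tr T|^2)$, which is bounded below by (\ref{al}). Hence $1-\rho\ge c/I_0$. With Cauchy's estimates, this proves (a).

For (b), $w(x_0)$ is bounded, because $|\phi(w)|\ge c|w|$ for large $|w|$. By regularity, $\phi=x_0+\chi^2$ on a disc of fixed radius about $w(x_0)$, where $\chi$ is conformal, real on the real axis, and $|\chi'|\asymp1$. By continuity of $w$ at $x_0$ and analytic continuation, $w(z)=\chi^{-1}(s)$ for $|z-x_0|\le5d$, after choosing the sign of $\chi$. Thus $T$ is a bounded analytic function of $s$, Hermitian for real $s$. This gives the claims on $\cS,\nu,A,\Gamma$. It also gives $I_0\le C|\im s|/|\im s^2|\le C/\mathrm{Re}\,s$. \eop

\section{Expansion of the moments over maps.}\label{sec:maps}
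Until section \ref{sec:ng} we are in the standard case, unless stated otherwise, and we take $R$ diagonal by unitary invariance. Let
$$H=\begin{pmatrix}0&W_pW_f^*\\W_fW_p^*&0\end{pmatrix},\qquad\text{so that}\quad\Tr H^{2k}=2\,\Tr\Sigma^k,\quad\Tr H^{2k+1}=0 .$$
Wick's formula writes $\E\Tr H^k$ as a sum over gluings of the sides of a $2k$-gon. It writes the covariance of two traces as a sum over connected gluings of two polygons. A gluing is a bipartite map on an oriented surface, with one or two numbered faces. We call its two kinds of vertices \emph{row} and \emph{time} vertices. If it has $E$ edges, its \emph{rank} is $h=E-\#\{\text{vertices}\}+1$. The rank of a map with one face is even.

A \emph{labelling} gives a lag $i\in[1,2L]$ to each corner of a row vertex, and a time $j\in[1,N]$ to each corner of a time vertex. We require that $i+j$ be the same on the two sides of each edge. A row corner has \emph{colour} $p$ if $i\le L$, and $f$ otherwise. Along its face, each time corner lies between two row corners, of colours $\sigma,\sigma'$. Given a diagonal matrix $A$ and a symmetric $2\times2$ matrix $\Gamma$ for each face, the weight of a map $\m$ is
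\begin{equation}\label{weight}
\omega(\m)=N^{-E}\prod_{\text{row vertices}}\Tr\Big(\prod_{\text{its corners}}A\Big)\ \sum_{\text{labellings}}\ \prod_{\text{time corners}}\Gamma_{\sigma\sigma'} .
\end{equation}
Each corner uses the matrices of its own face. The Wick contribution of a gluing is its weight for $(A,\Gamma)=(R,J)$. Let $m_{k,h}\ge0$ be the contribution of rank $h$ to $\E\Tr\Sigma^k$, and $m_{k,l,h}$ the one to $\mathrm{Cov}(\Tr\Sigma^k,\Tr\Sigma^l)$. They vanish for $h>2k$ and $h>2(k+l)$ respectively.

When one turns around a vertex, the label jumps across each edge. The constraint on $i+j$ says that the jumps at the two ends of an edge $e$ are equal. We call this common value the \emph{offset} $\tau_e$; it satisfies $|\tau_e|<2L$. The offsets sum to zero around each vertex, so they form an integer flow. Such a flow is determined by its values on the $h$ edges outside a spanning tree. Given the flow, a labelling is determined by one label at each vertex.

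\begin{lemma}\label{crude}
One has $m_{k,h}\le C^kN(h/M)^h$. For any Gaussian $\xi$, circular or not,
$$\Var\Tr\Sigma^k\le C^kN(1+k/M)^{4k},$$
and for $k\le M$,
$$\E\Tr(WW^*)^k\le C^kN,\qquad\Big|\E\Tr\Sigma^k-\sum_hm_{k,h}\Big|\le C^kM .$$
\end{lemma}
\pf If $\E\xi^2\neq0$, Wick's formula also contains nonorientable gluings. In all cases a gluing is determined by a plane spanning tree carrying $2h$ half-edges, a pairing of these, their twists, and the roots. So there are at most $C^Eh^h$ gluings of rank $h$.

A row vertex contributes at most $2LMb^{\deg}$, a time vertex at most $N$, and there are at most $(4L)^h$ flows. Each gluing thus contributes at most $C^EN^{1-h}L^h\le C^ENM^{-h}$. This gives the first three bounds.

The orientable gluings of one polygon pair entries of $W$ with conjugate entries, and they give $\sum_hm_{k,h}$. For any other gluing, orient a neighbourhood of a spanning tree. Some remaining edges are twisted, and the two jumps across such an edge are opposite. Subtracting the relations at the time vertices from those at the row vertices shows that the row jumps of the twisted edges sum to zero. This saves a factor $L$ and proves the last bound. \eop

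For $|z|,|z_1|,|z_2|$ large, define
$$F_h(z)=\sum_{k\ge1}\frac{m_{k,h}}{kz^k}\quad(h\ge2),\qquad F_h(z_1,z_2)=\sum_{k,l\ge1}\frac{m_{k,l,h}}{kl\,z_1^kz_2^l}\quad(h\ge1).$$
A \emph{core} is a map with no vertex of degree one.

\begin{lemma}\label{core}
One has $m_{k,0}=ML\int x^kd\nu$. Each $F_h$ equals $\sum\omega(\m)/|\mathrm{Aut}\,\m|$, summed over the cores of rank $h$ with one, respectively two, faces. Here each face carries the matrices (\ref{dyson}) at its own variable.
\end{lemma}
\pf A gluing is a map with a root row corner in each face. So $F_h$ is the sum of $\omega/|\mathrm{Aut}|$ over all maps of rank $h$, with matrices $(R/\sqrt z,J)$. Such a map is a core with a sequence of planted trees in each corner. Offsets vanish on tree edges, so labels do not change across them.

Let $\tilde A,\tilde\Gamma$ be the total weights of a row corner and of a time corner, summed over their trees. A tree planted in a row corner starts with a time vertex. It has $N$ labels, and these trees contribute $\tilde\Gamma_{pp}=\tilde\Gamma_{ff}$. A tree planted in a time corner starts with a row vertex. It has $L$ labels of each colour, and these trees contribute $c_N\tr\tilde A$. Therefore
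$$\tilde A=z^{-1/2}R\,(I+\tilde\Gamma_{pp}\tilde A),\qquad\tilde\Gamma=J\,(I+c_N\tr(\tilde A)\tilde\Gamma).$$
This is (\ref{dyson}), which has a unique solution in power series of $z^{-1/2}$. Finally, rooted maps of rank $0$ are trees. Their contribution to $\E\Tr(\sqrt z-H)^{-1}$ is $2L\Tr(\sqrt z-\Gamma_{pp}R)^{-1}=-2L\sqrt z\,\Tr T$. This identifies $m_{k,0}$. \eop

\section{Evaluation of the terms of the expansion.}\label{sec:eval}
\subsection{Upper bound.}
\begin{proposition}\label{upper}
Fix $K$ and let $0<\kappa\le1$. Assume that at $z_1$ and $z_2$ one has $\|A\|,\|\Gamma\|\le K$, $\|A'\|,\|\Gamma'\|\le K/\kappa$ and $\rho\le1-\kappa$. Then $|F_h(z_1)|$ and $\kappa^4|\partial_1\partial_2F_h(z_1,z_2)|$ are at most
\begin{equation}\label{Fup}
N\kappa^3\Big[Ch\Big(\frac1{N\kappa^3}+\frac1{M\kappa^2}\Big)\Big]^h .
\end{equation}
\end{proposition}
\pf Suppose first that $h\ge2$. Erasing the vertices of degree two of a core gives its \emph{scheme}. The scheme has $3h-3-\Delta$ edges, where $\Delta=\sum_v(\deg v-3)\ge0$. By the count in Lemma \ref{crude} there are at most $(Ch)^h$ schemes, vertex types included. An edge $e$ of the scheme stands for a chain of $n_e$ edges, along which the offset has a constant modulus $|\tau_e|=\theta L$.

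\emph{Step 1: one chain.} Fix the flow and bound by $N$ the number of labels of each time vertex. Let $(A_1,\Gamma_1)$ and $(A_2,\Gamma_2)$ be the matrices on the two sides of a chain. At an inner row vertex, the colour pairs $pp$, $ff$, $pf$ occur for $L(1-\theta)_+$, $L(1-\theta)_+$ and $L\min(\theta,2-\theta)$ labels. Let $(u_s,v_s)$ be the unit vector proportional to $(|\Gamma_{s,pp}|,|\Gamma_{s,pf}|)$. By the Schwarz inequality, passing from one inner row vertex to the next costs at most $\sqrt{\rho_1\rho_2}$ times the norm of
$$\Theta^{1/2}\begin{pmatrix}u_1u_2&v_1v_2&u_1v_2\\v_1v_2&u_1u_2&v_1u_2\\u_1v_2&v_1u_2&u_1u_2\end{pmatrix}\Theta^{1/2},\qquad\Theta=\diag\big((1-\theta)_+,(1-\theta)_+,\min(\theta,2-\theta)\big).$$
Put $\eta=v_1^2v_2^2$. Since $v_s^2=1/(1+|\alpha_s|^2)$, we have $\eta\ge c$. In the middle matrix, the upper left $2\times2$ block has norm at most $1$, and the three other blocks have squared norm at most $1-\eta$. For $\theta\le1$, the squared norm of the product is therefore at most
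$$(1-\theta)^2+(1-\eta)\big(2\theta(1-\theta)+\theta^2\big)\le1-\eta\theta .$$
For $1\le\theta\le2$ it is at most $1-\eta$. We bound by $C^{\deg}N$ the vertices of the scheme and those at the ends of the chains. This gives
\begin{equation}\label{chain}
|\omega(\m)|\le C^hN^{1-h}\sum_{\text{flows}}\prod_e\exp\big(-cn_e(\kappa+|\tau_e|/L)\big).
\end{equation}
For two faces, of perimeters $\ell_1,\ell_2$, the operator $\partial_1\partial_2$ marks one corner in each face. We bound the marked vertices in the same crude way, which adds at most two cuts to the chains. Hence $\kappa^4|\partial_1\partial_2\omega|$ obeys (\ref{chain}) with an extra factor $(\kappa\ell_1)(\kappa\ell_2)$.

\emph{Step 2: sum over the flows.} For each spanning tree of the scheme, the sum over flows of $\prod_ee^{-cn_e|\tau_e|/L}$ is at most the product of $C(1+L/n_e)$ over the edges outside the tree. We take the geometric mean over all spanning trees. Let $\gamma_e$ be the proportion of those avoiding $e$, so that $\sum\gamma_e=h$. The sum is at most
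$$C^h\prod_e(1+L/n_e)^{\gamma_e}\le C^h(1+L\kappa)^h\prod_e\big(1+(\kappa n_e)^{-1}\big)^{\gamma_e}.$$
By Kirchhoff's formula \cite[Chapter 4]{LP}, $1-\gamma_e$ is the effective resistance between the ends of $e$. So $\gamma_e\le2/3$ if $e$ is not a loop and has an end of degree three.

\emph{Step 3: sum over the lengths.} The sum $\sum_{n\ge1}e^{-c\kappa n}(1+(\kappa n)^{-1})^\gamma$ is at most $C/\kappa$ if $\gamma\le2/3$. If $\gamma\le1$, it is at most $C\kappa^{-1}\log(2/\kappa)$, and at most $C/\kappa$ when a factor $\kappa n$ is inserted.

A loop at a vertex of degree three bounds a face by itself. It occurs only when there are two faces, and then it comes with the factor $\kappa\ell_s=\kappa n_e$. Any other factor $\kappa\ell_s\le2\kappa\sum n_e$ is absorbed by halving $c$. A logarithm thus appears only for edges whose ends both have degree at least four. There are at most $2\Delta$ such edges. The scheme contributes at most
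$$C^hN^{1-h}(1+L\kappa)^h\kappa^{3-3h}\big(\kappa\log^2(2/\kappa)\big)^\Delta .$$
The last factor is at most $C^h$, and (\ref{Fup}) follows.

If $h=1$, the core is a cycle with $E$ edges and $E/2$ automorphisms. Step 1 gives the bound $C\sum_E\kappa^2Ee^{-c\kappa E}(1+L/E)\le C(1+L\kappa)$, which is again (\ref{Fup}). \eop

A face has as many row corners as time corners, and an even number of colour changes. So the weights do not depend on the sign of $\sqrt z$. By Lemma \ref{stab} and the above proof, the sums over cores converge locally uniformly and continue the $F_h$ analytically outside $\cS$. For a real polynomial $q=\sum q_kx^k$ and a contour around $\cS$, we get
\begin{gather}
\E\Tr q(\Sigma)=ML\int q\,d\nu+\sum_{2\le h\le2\deg q}\langle q\rangle_h,\qquad\langle q\rangle_h:=\sum_{k\ge1}q_km_{k,h}=\frac1{2\pi i}\oint q'F_h\,dz,\label{mean}\\
\Var\Tr q(\Sigma)=\sum_{1\le h\le4\deg q}\frac1{(2\pi i)^2}\oint\!\!\oint q(z_1)q(z_2)\,\partial_1\partial_2F_h\,dz_1dz_2 .\label{var}
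\end{gather}

\subsection{Positivity and lower bounds.}
We now consider one face and $z=\phi(w)$ with $w>w_+$. Then $\Gamma_{pp}=\sqrt z/w$ and $\alpha^{-2}=1+1/\psi$. The weight (\ref{weight}) is unchanged if we multiply $A$ and divide $\Gamma$ by $\Gamma_{pp}$. We may therefore use
\begin{equation}\label{gauge}
\hat A=R(w-R)^{-1},\qquad\hat\Gamma=I+\sqrt{1+1/\psi}\,J .
\end{equation}
All weights are nonnegative. From $c_N\tr\hat A^2=-\psi-w\psi'$ we find
\begin{equation}\label{rho}
\rho=c_N\tr(\hat A^2)\,(2+1/\psi)=1-\phi'(w)/(w\psi(w)).
\end{equation}
The symbol $\succeq$ compares Laurent series in $\zeta$ coefficient by coefficient.

\begin{lemma}\label{pos}
If $V\ge3h$ is an integer, then $\phi^V\omega(\m)\succeq0$ for each one face core $\m$ of rank $h$.
\end{lemma}
\pf Clearly $\psi\succeq0$ and $\Tr\hat A^k\succeq0$. The poles $\bar\lambda_l$ of $\psi$ are the distinct eigenvalues of $R$. There is one zero $\mu_l$ between consecutive poles, and no other. Hence
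$$\frac{c_N\tr\hat A^2}\psi=-1-\frac{w\psi'}\psi=\sum_{k\ge1}\Big(\sum_l\bar\lambda_l^k-\sum_l\mu_l^k\Big)w^{-k}\succeq0 .$$
Suppose that $\m$ has $r$ row vertices of degree two. It has $E\le2r+6h$ time corners. So the factors $\hat\Gamma$ of a labelling multiply to $(1+1/\psi)^j$ for an integer $j\le r+3h$. Up to $r$ factors $1/\psi$ are absorbed by the row vertices of degree two. The others are absorbed by $\phi^V=w^{2V}\psi^V(1+\psi)^V$. \eop

\begin{lemma}\label{lower}
Let $h\ge2$ be even.

(a) If $x_+$ is regular and $\kappa$ is less than a nice constant, then $F_h(x(\kappa))\ge N\kappa^3\big(ch/(M\kappa^2)\big)^h$.

(b) For any $R$ and $V\ge3h$, $\ \phi^VF_h(\phi)\succeq L\,(ch/M)^h\,\phi^V\big(\lambda_1/(w-\lambda_1)\big)^{2h}$.
\end{lemma}
\pf Put $h=2g$. Among rooted one face maps of genus $g$, exactly $2(6g-3)!/(12^gg!(3g-2)!)$ are cubic, and $(4g)!/(4^g(2g+1)!)$ have one vertex \cite{WL}. Both numbers are at least $(ch)^h$, even after division by the number of rootings.

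(a) Take a cubic scheme whose vertices are all row vertices. Divide each of its $3h-3$ edges into $2n_e$ edges, with $1\le n_e\le1/\kappa$.

Let $l=\lfloor\kappa L\rfloor$. The divergence of an integer vector in $[0,l]^{3h-3}$ is determined by its values at $2h-3$ vertices, so it takes at most $(3l+1)^{2h-3}$ values. At least $c^h(l+1)^h$ vectors thus share the same divergence. Subtracting one of them from the others gives $(c\kappa L)^h$ flows with all $|\tau_e|\le\kappa L$.

For such a flow, keep the labellings in which each row vertex has a single colour, equal to $p$ at the cubic vertices. A row vertex has at least $(1-\kappa)L$ labels of each colour, and a time vertex at least $(1-\kappa)N$ labels. The sum over the colours along a chain is at least $(2+1/\psi)^{n_e-1}$. Moreover $\tr\hat A^3\ge c$, and $\rho\ge1-C\kappa$ by (\ref{rho}). The flow therefore contributes at least
$$c^hN^{1-h}\prod_e(1-\kappa)^{2n_e}\rho^{n_e-1}\ge c^hN^{1-h}.$$
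Summing over flows, lengths and schemes gives (a).

(b) Take one row vertex with $h$ loops, and put one time vertex on each loop. Each loop imposes one linear relation on the $2h$ lags, namely that its two jumps cancel. These $h$ relations sum to zero. On $[1,L]^{2h}$, each of the linear forms takes at most $4L$ values. So at least $4^{-h}L^{h+1}$ vectors give the same values to all of them. Subtracting one such vector and adding $L$ to every coordinate gives as many admissible choices of lags. Each time vertex then has at least $N/2$ labels.

Finally $\phi^V(1+1/\psi)^j\succeq\phi^V$ for $j\le h$, and $\Tr\hat A^{2h}\succeq(\lambda_1/(w-\lambda_1))^{2h}$. The other cores may be dropped by Lemma \ref{pos}. Since $N^{-2h}N^hL^{h+1}=L(c_N/M)^h$, this proves (b). \eop

\section{Upper bounds near a regular end point.}\label{sec:up}
Let $x_0$ be a regular right end point; a left end point is handled by reflection. Let
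$$D(x)=1+\eta_0(x-x_0)(x_0+2d-x)$$
with $\eta_0$ a small nice constant. When $x_0=x_+$, we also allow $D(x)=x/x_+$. In both cases $|D(x)|\le1-c|x-x_0|$ on $[0,x_+]\setminus(x_0,x_0+4d)$, a set which contains $\cS$.

Take small nice constants $\eta$ and $\kappa_0$. For $\kappa\le\kappa_0$, let $\mathcal C_\kappa$ be the boundary of the triangle
$$\{x+iy:\ x\ge-\eta,\ |y|\le\eta(x_0+\kappa^2-x)\}.$$
If $x_0\ne x_+$, add to it the boundary of the $\eta$-neighbourhood of $[x_0+4d,x_+]$. Near $x_0$ we have $\mathrm{Re}\sqrt{z-x_0}\ge c\kappa$ on $\mathcal C_\kappa$, and elsewhere $\dist(z,\cS)\ge c$. By Lemma \ref{stab}, the bound (\ref{Fup}) holds on $\mathcal C_\kappa$. As $D$ is Lipschitz on bounded sets and $\eta$ is small,
\begin{equation}\label{Dz}
|D(z)|\le\exp(C\kappa^2-c|z-x_0|),\qquad z\in\mathcal C_\kappa .
\end{equation}

\begin{proposition}\label{mom}
For a nice constant $\epsilon_0$ and $1\le k\le\epsilon_0\min(M,N^{2/3})$, one has $\E\Tr D(\Sigma)^k\le CNk^{-3/2}$.
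\end{proposition}
\pf We use (\ref{mean}). The bound on the density gives $ML\int|D|^kd\nu\le CNk^{-3/2}$. For $h\le4k$, we integrate on $\mathcal C_\kappa$ with $\kappa^2=\kappa_0^2h/(4k)$. By (\ref{Dz}), $\oint|(D^k)'||dz|\le Ce^{Ch}$. The bracket in (\ref{Fup}) is at most $C(k^{3/2}/N+k/M)\le C\epsilon_0$. Hence
\begin{equation}\label{geo}
|\langle D^k\rangle_h|\le CN(h/k)^{3/2}(C\epsilon_0)^h ,
\end{equation}
and we sum over $h$. \eop

\noindent\textbf{Proof of Theorem \ref{th1}.} Take the largest even $k$ allowed, so that $D^k\ge0$ on $\mathbb R$. On $[x_0+\delta,x_0+d]$ the quadratic polynomial satisfies $D^k\ge e^{ck\delta}$. Finally $Nk^{-3/2}\le C(1+\cK)$. \eop

\noindent\textbf{Proof of the upper bound in Theorem \ref{th2}.} Here $\cK\to\infty$, so $\min(M,N^{2/3})=M$. With $D=x/x_+$, Proposition \ref{mom} gives $\P(\hat\lambda_1\ge x_+e^s)\le C\cK e^{-cMs}$. This settles the case $\log\cK\le M$. Otherwise $\log\cK\asymp\log N$, and we take $k=\lceil\log N\rceil$. Lemma \ref{crude} gives $\E\Tr\Sigma^k\le(Ck/M)^{2k}$, and Markov's inequality concludes. \eop

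\section{Eigenvalues outside the support.}\label{sec:low}
\subsection{A test polynomial.}
Let $V=2\lfloor\epsilon M\rfloor$ and $1\le n\le\epsilon_1V$, where $\epsilon,\epsilon_1\le1/4$ are small constants. Define the polynomials $P_j$ of degree $j-1$ (Faber polynomials of the second kind) and $q$ by
$$\frac1{\phi(w)-x}=\sum_{j\ge1}P_j(x)\zeta^j,\qquad q(x)=\int_0^x\Big(\frac y{x_+}\Big)^V\sum_{j=1}^nP_j(y)\,dy .$$
For $3h\le V$, Lemma \ref{pos} allows us to write, for $w>w_+$,
$$(\phi/x_+)^VF_h(\phi)=\sum_jg_{h,j}\zeta^j,\qquad g_{h,j}\ge0 .$$

\begin{lemma}\label{test}
If $\epsilon,\epsilon_1$ are less than some nice constants, then for any $R$,
\begin{align}
|q(x)|&\le C\frac{n^2}Ve^{Cn\sqrt\delta+CV\delta}(x/x_+)^{V/2}&&(0\le x\le x_++\delta,\ 0\le\delta\le1),\label{qreal}\\
|q(z)|&\le Ce^{Cn^2/V+Cn\sqrt{|z-x_+|}}\,|z/x_+|^V&&(|z|\le x_++1).\label{qcx}
\end{align}
The coefficients of $q$ are bounded by $C^V$. For each even $h$ with $2\le h\le V/3$,
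\begin{equation}\label{first}
\sum_{h'\ge2}\langle q\rangle_{h'}\ge\sum_{j=1}^ng_{h,j}-\mathcal R-Ne^{-V},\qquad\mathcal R=\sum_{h'\ge2}\sum_{k=1}^V\frac{m_{k,h'}}{kx_+^k}.
\end{equation}
\end{lemma}
\pf By (\ref{pgf}), the interval $\mathcal I=[\phi(-w_+),x_+]$ has length at least $2\pi_{-1}x_+\ge c$. Let $|\zeta|<1$. We have $\sum_{j\ge1}j\pi_j=\pi_{-1}$ and $|\im\zeta^j|\le j|\im\zeta|$. Hence $\im\phi$ and $\im\zeta$ have opposite signs, and $\phi$ decreases in $\zeta$ on $(-1,0)$ and on $(0,1)$. For $x\in\mathcal I$, the function $1/(\phi-x)$ is thus holomorphic in the unit disc, and its imaginary part has the sign of $\im\zeta$.

Rogosinski's classical argument \cite{Ro} now applies. We compute the Taylor coefficients from the imaginary part on circles and use $|\sin j\theta|\le j|\sin\theta|$. This gives $|P_j(x)|\le jP_1\le Cj$ on $\mathcal I$. The Bernstein--Walsh inequality then yields
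$$\Big|\sum_{j\le n}P_j(z)\Big|\le Cn^2\exp\big(Cn\sqrt{\dist(z,\mathcal I)}\big),\qquad z\in\mathbb C.$$
For $0\le y<\min\mathcal I$ we have $e^{Cn}(y/x_+)^{V/2}\le1$, provided $\epsilon_1$ is small. Integration gives (\ref{qreal}). For (\ref{qcx}), integrate along $[0,z]$ and use $\int_0^\infty e^{-cVs+Cn\sqrt s}ds\le CV^{-1}e^{Cn^2/V}$. Cauchy's estimates then bound the coefficients.

Expanding $x^V/(\phi-x)=\sum_{k>V}x^{k-1}\phi^{V-k}$ shows that
$$\langle q\rangle_{h'}=\sum_{j=1}^n[\zeta^j]\Big\{\Big(\frac\phi{x_+}\Big)^VF_{h'}(\phi)-\sum_{k=1}^V\frac{m_{k,h'}}{kx_+^k}\Big(\frac\phi{x_+}\Big)^{V-k}\Big\}.$$
For $h'\le V/3$ the first term has nonnegative coefficients. Those of $(\phi/x_+)^{V-k}$ are nonnegative with sum $1$. For $V/3<h'\le4V$ we use Lemma \ref{crude} instead. These ranks contribute at most $C^VN(8\epsilon)^{V/3}\le Ne^{-V}$ in modulus. This proves (\ref{first}). \eop

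\begin{lemma}\label{coef}
Assume that $x_+$ is regular and $\cK\ge1$. There is a nice constant $C_0$ with the following property. If $h$ is even, $C_0\le h\le\min(M/C_0,V/3)$ and $n=\lceil C_0\sqrt{Mh}\rceil$, then $\sum_{j=1}^ng_{h,j}\ge\cK e^{2h}$.
\end{lemma}
\pf Put $G(\kappa)=\sum_jg_{h,j}e^{-\kappa j}=(x(\kappa)/x_+)^VF_h(x(\kappa))$. For $M^{-1/2}\le\kappa\le\kappa_0$ we have $L\kappa\ge1$. Decreasing $\kappa_0$ if needed, Lemma \ref{lower}(a) and Proposition \ref{upper} give
$$N\kappa^3\Big(\frac{c_1h}{M\kappa^2}\Big)^h\le G(\kappa)\le e^{C_1M\kappa^2}N\kappa^3\Big(\frac{C_1h}{M\kappa^2}\Big)^h .$$
Choose $\Lambda^2=10C_1/c_1$, then $B=\max(C_1\Lambda^2,e^3/c_1)$, and $\kappa^2=h/(BM)$. If $C_0$ is large, these bounds apply at $\kappa/2$, $\kappa$ and $\Lambda\kappa$. With $Q=N\kappa^3(c_1B)^h\le G(\kappa)$, we get
$$\sum_{j\le0}g_{h,j}e^{-\kappa j}\le G(\Lambda\kappa)\le\Lambda^3\Big(\frac e{10}\Big)^hQ,\qquad\sum_{j>n}g_{h,j}e^{-\kappa j}\le e^{-n\kappa/2}G(\kappa/2)\le e^{-n\kappa/2}\Big(\frac{4eC_1}{c_1}\Big)^hQ .$$
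Since $n\kappa\ge C_0h/\sqrt B$, both are at most $Q/4$ for $C_0$ large. Hence $\sum_{j=1}^ng_{h,j}\ge Q/2\ge c\,\cK e^{3h}\ge\cK e^{2h}$. \eop

\subsection{Proof of the lower bound in Theorem \ref{th2}.}
Fix $\epsilon$ and $\epsilon_1$. Let $h=2\lfloor\eta\min(\log\cK,M)\rfloor$, which tends to infinity, and take $n$ as in Lemma \ref{coef}. If $\eta$ is a small enough constant, Lemmas \ref{test} and \ref{coef} apply. Also $n^2/V\le Ch$, with $C$ independent of $\eta$.

We first evaluate the mean. The term $h'\le2V$ of $\mathcal R$ is at most $(x(\kappa)/x_+)^VF_{h'}(x(\kappa))$ for any $\kappa>0$. Taking $\kappa^2=\kappa_0^2h'/(2V)$ and summing as in (\ref{geo}) gives $\mathcal R\le C\cK$. Next $Ne^{-V}\le C\cK$, and (\ref{qreal}) gives $ML\int|q|d\nu\le Ch\cK$. Therefore
$$\E\Tr q(\Sigma)\ge\cK(e^{2h}-Ch).$$

For the variance, we evaluate the term $h'\le8V$ of (\ref{var}) on $\mathcal C_\kappa$ with $\kappa^2=\kappa_0^2h'/(8V)$. By (\ref{qcx}) and (\ref{Dz}),
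$$\oint|q||dz|\le CV^{-1}\exp(Cn^2/V+Ch').$$
Since $V^{-2}\kappa^{-4}\le C$, Proposition \ref{upper} yields
$$\Var\Tr q(\Sigma)\le Ce^{Cn^2/V}\sum_{h'\ge1}N(h'/V)^{3/2}(C\epsilon)^{h'}\le\cK e^{Ch}\le\cK^{3/2},$$
if $\epsilon$, and then $\eta$, were chosen small. Thus $\Tr q(\Sigma)\ge\cK e^h$ with probability tending to one.

Let $\delta=\eta'h/M$ with $\eta'$ small. If $\hat\lambda_1\le x_++\delta$, then (\ref{qreal}) gives
$$\Tr q(\Sigma)\le Ch\,e^{h/2}\,\Tr(\Sigma/x_+)^{V/2}.$$
By Proposition \ref{mom}, the right side reaches $\cK e^h$ with probability at most $Che^{-h/2}\to0$. So, with probability tending to one,
$$\hat\lambda_1\ge x_++c\min(\log\cK/M,\,1).$$

It remains to treat the case $\log\cK\ge C_2M$, where $C_2$ is as large as we wish. Let $e_1$ be a unit eigenvector of $R$ for $\lambda_1$. The $L$ vectors $u_\theta=L^{-1/2}(e^{il\theta})_{l\le L}\otimes e_1$, with $\theta=2\pi j/L$, are orthonormal. Hence $\Tr\Sigma^k\ge\sum_\theta|u_\theta^*W_fW_p^*u_\theta|^{2k}$. The terms have the same law, by the invariance $y_n\to e^{in\theta}y_n$.

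Put $N'=N+2L-1$ and $g=N'^{-1/2}\sum_{n\le N'}e_1^*\xi_n$. Only products at distinct times occur in $W_fW_p^*$, so
$$\E[u_0^*W_fW_p^*u_0\mid g]=\lambda_1L(|g|^2-1)/N'.$$
Jensen's inequality gives $\E\Tr\Sigma^k\ge L(ck/M)^{2k}$. For $k\ge M$, Lemma \ref{crude} bounds the variance by $C^kN/L^2$ times the squared mean. We take $k=\lfloor\eta\log N\rfloor$ with $\eta$ small, and then $C_2$ large so that $k\ge M$. As $L\ge cN/\log N$, this ratio tends to zero. So $\sqrt{\hat\lambda_1}\ge c\log N/M$ with probability tending to one. The last quantity exceeds $2\sqrt{x_+}$ if $C_2$ is large, which completes the proof. \eop

\section{The non Gaussian case.}\label{sec:ng}
\subsection{No outliers for truncated entries.}\label{sec:fock}
\begin{proposition}\label{fock}
Let $\xi$ be centred with unit variance and $|\xi|\le\varrho\sqrt N$. Its law may depend on $N$. Then $\E\|W\|^{2k}\le C^kN$ for $k\le c\min(M,1/\varrho)$. For each $\delta>0$, with constants depending on $\delta$,
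$$\P(d_N\ge\delta)\le CN\exp\big(-c\min(M,1/\varrho)\big).$$
None of the constants depends on the law of $\xi$.
\end{proposition}
\pf Let $\mathbf W=\diag(W_p,W_f)$ and index the entries $\xi_{mn}$ by $\iota$. Write
$$X=\begin{pmatrix}0&\mathbf W\\\mathbf W^*&0\end{pmatrix}=\sum_\iota X_\iota,\qquad X_\iota=\xi_\iota^1B_\iota^1+\xi_\iota^2B_\iota^2,$$
where $\xi^1_\iota=\xi_\iota$, $\xi^2_\iota=\bar\xi_\iota$ and $B^2_\iota=(B^1_\iota)^*$. Each entry occurs at most $2L$ times in the Hankel matrix of the $\xi_n$, in distinct rows and columns. Hence
\begin{equation}\label{HS}
\|B^s_\iota\|^2\le\frac bN,\qquad\Big\|\sum_\iota a_\iota B_\iota^s\Big\|_{HS}^2\le\frac CM\sum_\iota|a_\iota|^2 .
\end{equation}
We let $X$ act on square integrable random vectors. Let $\Pi_\iota$ be the expectation over $\xi_\iota$, and $Q_\iota=1-\Pi_\iota$. Let $\cH_r$ be the span of the vectors depending on at most $r$ entries, so that $\sum Q_\iota\le r$ on $\cH_r$. We take $r$ as large as possible with $\vartheta=r(\varrho+1/M)$ below a small constant. As $\Pi_\iota X_\iota\Pi_\iota=0$,
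$$X=\cB+\cB^*+\sum Q_\iota X_\iota Q_\iota,\qquad\cB=\sum X_\iota\Pi_\iota .$$
The operator $\cB$ raises the degree in the Hoeffding decomposition by one. The last sum preserves the degree and has norm at most $C\vartheta$ on $\cH_r$.

\emph{Step 1.} For a deterministic matrix $Y$, put $\mathcal E(Y)=\E XYX$. We claim that
\begin{equation}\label{comm}
\|\cB^*Y\cB-\mathcal E(Y)\|_{\cH_r\to\cH_r}\le C\vartheta\|Y\| .
\end{equation}
The terms with equal indices sum to $\mathcal E(Y)-\sum\E[X_\iota YX_\iota]Q_\iota$, and this last sum has norm at most $Cr\|Y\|/N$. For $u\in\cH_r$, put $u_\iota^s=\Pi_\iota(\overline{\xi^s_\iota}u)$. Then $\sum_\iota\|u^s_\iota\|^2\le\sum_\iota\|Q_\iota u\|^2\le r\|u\|^2$. By independence, the remaining terms of $\langle\cB v,Y\cB u\rangle$ equal
$$\sum_{s,s'}\sum_{\iota\ne\iota'}\E\big[(B_\iota^sv_{\iota'}^{s'})^*\,Y\,B_{\iota'}^{s'}u_\iota^s\big].$$
Adding the terms $\iota=\iota'$ costs at most $Cr\|Y\|\|u\|\|v\|/N$. We bound the full sum as in \cite{BK}. Let $(e_k)$ be the canonical basis, $U_l=\sum_\iota\overline{u_\iota^s(l)}B_\iota^s$ and $U'_k=\sum_{\iota'}\overline{v_{\iota'}^{s'}(k)}B_{\iota'}^{s'}$. For given $s,s'$, the sum is $\E\sum_{k,l}(U_le_k)^*YU'_ke_l$. By the Schwarz inequality and (\ref{HS}), its modulus is at most $Cr\|Y\|\|u\|\|v\|/M$. This proves (\ref{comm}).

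Taking $Y=I$ shows that $\|Xu\|\le C\|u\|$ on $\cH_r$. Iterating from constant vectors gives $\E\Tr X^{2k}\le C^kN$ for $k\le r$, which is the first claim. It also gives $\hat\lambda_1\le K$, for a nice $K$, outside an event of probability $CNe^{-r}$.

\emph{Step 2.} Fix $x\in[0,K]$ with $\dist(x,\cS)\ge\delta$, and put
$$X_0=\diag(\sqrt x\,I,\ J\otimes I_N),\qquad\mathbf G=\diag\big(-I_{2L}\otimes\sqrt x\,T(x),\ \Gamma(x)\otimes I_N\big).$$
The matrix $\mathbf G$ is Hermitian and bounded. If $Y_2$ is $2\times2$ with equal diagonal entries, then
$$\mathcal E\big(\diag(I_{2L}\otimes Y_1,\ Y_2\otimes I_N)\big)=\diag\big((Y_2)_{pp}\,I_{2L}\otimes R,\ c_N\tr(RY_1)\,I\big).$$
So (\ref{dyson}) reads $X_0=\mathbf G^{-1}+\mathcal E(\mathbf G)$. By (\ref{comm}), on $\cH_r$,
\begin{equation}\label{fact}
X_0-X=(1-\mathbf G\cB)^*\,\mathbf G^{-1}(1-\mathbf G\cB)+O(\vartheta).
\end{equation}
Let $\Phi(Y)=\mathcal E(\mathbf GY\mathbf G)$. The matrix $\Phi(I)$ lies in the span of $\diag(I_{2L}\otimes R,0)$ and $\diag(0,I)$. On this span $\Phi^2$ is multiplication by $\rho(x)\le1-c$. Hence $Z=\sum_{k\ge0}\Phi^k(I)$ satisfies $I\le Z\le CI$ and $\Phi(Z)=Z-I$. By (\ref{comm}), for $u\in\cH_r$,
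$$\langle\mathbf G\cB u,Z\,\mathbf G\cB u\rangle\le\langle u,(Z-I+C\vartheta)u\rangle\le(1-c)\langle u,Zu\rangle .$$
The projection on $\cH_r$ commutes with $Z$. So the compression of $1-\mathbf G\cB$ to $\cH_r$ has a bounded inverse, and so has its adjoint. This adjoint is the restriction of $(1-\mathbf G\cB)^*$. Since $\cB\cH_{r-1}\subset\cH_r$, (\ref{fact}) gives
$$c\|u\|\le\|(X_0-X)u\|\le C\|u\|,\qquad u\in\cH_{r-1}.$$

\emph{Step 3.} Rescale $X_0-X$ to a matrix $S$ with $\gamma\|u\|\le\|Su\|\le\|u\|$ on $\cH_{r-1}$, where $\gamma<1$ is nice. Then $\|(1-S^2)u\|^2\le(1-\gamma^2)\|u\|^2$ on $\cH_{r-2}$. With $k=\lfloor r/2\rfloor$, we get $\E\Tr(1-S^2)^{2k}\le CN(1-\gamma^2)^k$. So $S$ has an eigenvalue in $[-\gamma/2,\gamma/2]$ with probability at most $CNe^{-cr}$.

If $x'$ is an eigenvalue of $\Sigma$, then $Hy=\sqrt{x'}\,y$ for some $y\neq0$. The matrix $X_0-X$ sends $(y,(J\otimes I)\mathbf W^*y)$ to $((\sqrt x-\sqrt{x'})y,0)$. Outside the above event, $\Sigma$ thus has no eigenvalue within a nice distance of $x$. A union bound over a bounded number of points $x$ concludes. \eop

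\subsection{Sufficiency in Theorem \ref{th3}.}
Let $W''$ be the Hankel matrix of the variables $\xi_\iota\mathbf 1_{|\xi_\iota|>\varrho\sqrt N}/\sqrt N$. We apply Proposition \ref{fock} to the remaining parts, centred and normalized. Their variance tends to one. It is thus enough to show that $\|W''\|$ and $\|\E W''\|$ tend to zero. With $s_\iota=|\xi_\iota|/\sqrt N$, we have $\|\E W''\|\le CN\,\E[s_\iota;s_\iota>\varrho]$.

If $\E|\xi|^7<\infty$, take $\varrho=\log^{-2}N$. Then $\|\E W''\|\to0$. Both $\P(W''\ne0)\le CN^{-3/2}\log^{14}N$ and the bound of Proposition \ref{fock} are summable. This proves the almost sure statement.

Now assume (\ref{iff}). Given $\delta$, take $\varrho=\varrho_0/\log N$, with $\varrho_0$ so small that the bound of Proposition \ref{fock} tends to zero. For $N^{-1/4}\le s\le1$, put $N'=\lfloor s^2N\rfloor$. Then $M(N')\ge\log N$. Since $L$ is nondecreasing, we also have $M(N')\ge cs^2M$. The tail condition at $N'$ gives, uniformly in $s$,
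\begin{equation}\label{tail}
N\,\P(s_\iota>s)\le o(1)\min\Big(\frac1{s^2\log N},\frac1{s^4M}\Big).
\end{equation}
Integrating the first bound, and using $\E|\xi|^2<\infty$ for $s>1$, we get $N\E[s_\iota;s_\iota>\varrho]\to0$.

By Schur's test, $\|W''\|$ is at most its largest absolute row or column sum. Each such sum is bounded by the sum of the $s_\iota\mathbf 1_{s_\iota>\varrho}$ over one of $O(M)$ sets of $O(N)$ indices. These sets are the rows of the array $(\xi_{mn})$ and time windows of length $4L$. Fix one of them, $\eta\in(0,1)$ and $s_0=M^{-1/10}$.
\begin{itemize}
\item By Chernoff's bound, the terms not exceeding $s_0$ sum to more than $\eta$ with probability at most $\exp(-(\eta-o(1))/s_0)$.
\item By (\ref{tail}), two terms exceed $s_0$ with probability $O(M^{-6/5})$.
\item By (\ref{tail}), some term exceeds $\eta$ with probability $o(1/M)$.
\end{itemize}
A union bound gives $\P(\|W''\|>2\eta)\to0$. \eop

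\subsection{Necessity in Theorem \ref{th3}.}
\emph{The tail condition.} Suppose that it fails, and let $K\ge1$. For $N'=\lfloor N/K^2\rfloor$, monotonicity of $L$ gives $M(N')N'\ge cK^{-4}MN$. Hence $\limsup MN\,\P(|\xi|>K\sqrt N)>0$. Along a subsequence, with probability bounded below, $|\xi_{mn}|>K\sqrt N$ for some $m\le M/2$ and $n\le N$.

Replacing $R$ by $I$ changes $\|W_fW_p^*\|$ by a bounded factor, so we take $R=I$. Condition on the rows of index at most $M/2$. At least $ML/2$ entries of column $m$ of $W_fW_p^*$ involve the other rows. Each is a sum of independent terms, one of which is $\bar\xi_{mn}/N$ times a copy of $\xi$. As $\xi$ is not constant, $\inf_z\P(|\xi-z|\ge\gamma)\ge\gamma$ for some $\gamma>0$. So each of these entries has modulus at least $\gamma K/\sqrt N$ with probability at least $\gamma$. With probability at least $\gamma/2$, this holds for a fraction $\gamma/2$ of them. The column then has norm at least $cK$. For $K$ large, this contradicts $d_N\to0$.

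\medskip
\emph{The condition on $M$.} We first treat bounded entries.

\begin{proposition}\label{crit}
If $M/\log N\not\to\infty$, there are a subsequence and $\delta>0$ such that, for every bounded $\xi$, $\P(\hat\lambda_1>x_++\delta)\to1$ along this subsequence.
\end{proposition}
\pf Take a subsequence along which $M=O(\log N)$, and either $x_+$ is regular or $\lambda_1/w_+\to1$.

We compare $\Psi=\Tr\Sigma^k$, for $k\le cM$, with its version for a Gaussian law of the same real covariance. We use Lindeberg's method and replace the entries one at a time. Lemma \ref{crude} and Proposition \ref{fock} give $\E\|W\|^{80k}\le C^kN$ for both laws. By convexity the same holds for all intermediate matrices, so $\E(1+\|W\|)^{16k}\le C^kN^{0.2}$.

One entry perturbs $W$ by a matrix of rank at most $2L$. A derivative of $\Psi$ of order $l\in\{1,2,3\}$ in this entry is thus at most $C^kLN^{-l/2}(1+\|W\|)^{4k}$. Summing the $O(MN)$ third order remainders, $\E\Psi$ changes by $O(C^kN^{0.6})$ and $\E\Psi^2$ by $O(C^kN^{1.6})$. With Lemma \ref{crude},
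\begin{equation}\label{lind}
\Big\|\Tr\Sigma^k-\sum_hm_{k,h}\Big\|_{L^2}\le C_\xi\,C^kN^{0.8},
\end{equation}
where only $C_\xi$ depends on the law.

Let $\tilde q(x)=q(x)+\sum_{k=1}^V(x/x_+)^k$. Its coefficients are bounded by $C^V$. As $M=O(\log N)$, we can fix $\epsilon$ so small that, by (\ref{lind}), $\Tr\tilde q(\Sigma)$ is within $o_P(N)$ of its mean in the standard case. By (\ref{first}) and (\ref{qreal}), this mean is at least $\sum_{j=1}^ng_{h,j}-CNM$.

Take $h=2\lfloor\eta M\rfloor$ with $\eta$ small. We claim that $\sum_{j=1}^ng_{h,j}\ge Ne^h$ for some $n\le\epsilon_1V$. In the regular case this follows from Lemma \ref{coef}. Otherwise take $n=2\lfloor\epsilon_1V/2\rfloor$. By (\ref{pgf}), $(\phi/x_+)^V$ is the generating function of a centred variable bounded below by $-V$. By Markov's inequality, this variable is at most $n/2$ with probability at least $n/(2V+n)\ge c$. Lemma \ref{lower}(b) then gives
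$$g_{h,n}\ge cL\Big(\frac{ch}M\Big)^h\Big(\frac{\lambda_1}{w_+}\Big)^{n+V}\binom{n/2-1}{2h-1}\ge Ne^{-o(M)}\Big(\frac{cn^2}{Mh}\Big)^h\ge Ne^h$$
for $\eta$ small. This proves the claim.

So $\Tr\tilde q(\Sigma)\ge Ne^h/2$ with probability tending to one. If $\hat\lambda_1\le x_++\delta$, then (\ref{qreal}) gives $\Tr\tilde q(\Sigma)\le CNMe^{CM\sqrt\delta}$. The two bounds are incompatible for a small $\delta$ that does not depend on $\xi$. \eop

Now let $\xi$ be unbounded, and fix $K$. Let $\mathcal F$ record which entries exceed $K$ in modulus, together with the values of the others. The variables $\tilde\xi_\iota=\E[\xi_\iota\mid\mathcal F]$ are i.i.d., centred and bounded, and their variance tends to one as $K\to\infty$. Let $\tilde W$ be the corresponding matrix. For $K$ large, Proposition \ref{crit} gives $\|\tilde W_f\tilde W_p^*\|^2\ge x_++\delta/2$ with probability tending to one along the subsequence. Take $\mathcal F$-measurable top singular vectors $u,v$ of $\tilde W_f\tilde W_p^*$, and put
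$$Z=\mathrm{Re}\ u^*(W_fW_p^*-\tilde W_f\tilde W_p^*)v .$$
It suffices to show that $\P(Z\ge0\mid\mathcal F)\ge c$, where $c$ may depend on $K$ and on the law of $\xi$.

Given $\mathcal F$, the differences $\xi_\iota-\tilde\xi_\iota$ are independent and centred. Each is either zero or has one fixed law with finite variance. We write the nonzero ones as linear images of real vectors with identity covariance. No entry is multiplied by itself in $W_fW_p^*$. So $Z$ is a multilinear polynomial of degree at most two in these vectors, with no constant term.

Replace the vectors by centred truncations at a high fixed level, and call the result $Z'$. By orthogonality $\|Z-Z'\|_2\le\|Z\|_2/2$. By Bonami's inequality for bounded variables, $\|Z'\|_4\le C\|Z\|_2$. Hence $\|Z\|_2^2\le2\,\E ZZ'\le C\|Z\|_{4/3}\|Z\|_2$, and H\"older's inequality gives $\|Z\|_1\ge c\|Z\|_2$. Since $Z$ is centred, $\frac12\|Z\|_1=\E Z_+\le\|Z\|_2\,\P(Z\ge0)^{1/2}$, all quantities being conditional on $\mathcal F$. The required bound follows, and it is trivial if $Z=0$. This completes the proof of Theorem \ref{th3}. \eop

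\end{document}
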